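\documentclass[preprint,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{The smallest mono-unstable polyhedron with point masses has 11 vertices: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex polyhedron with equal masses at its vertices is mono-unstable if it can be balanced on exactly one vertex. Papp, Reg\H{o}s, Domokos and Boz\'oki proved that the smallest such polyhedron has $V=11$ vertices. Their lower bound rests on $9!=362{,}880$ certificates found by semidefinite optimization. We give a short proof that needs no computer. An exchange argument reduces an estimate on rooted trees to paths, where the Cauchy--Schwarz inequality yields a scalar recursion. Nine evaluations of this recursion and five final inequalities give $V\ge 11$ in every dimension. An explicit polyhedron with $11$ vertices and $8$ faces completes the proof.
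\end{abstract}

\end{frontmatter}

\section{Introduction and the main result}

\subsection{Certificates and proofs by hand}

Whether a polyhedron can be balanced on a given vertex is decided by quadratic inequalities in its coordinates. To rule out polyhedra with few balance points, one can therefore list all the systems of inequalities that might occur and certify that each is infeasible. This is how \citet{Papp} determined the smallest mono-unstable polyhedron with point masses.

Here we prove their theorem without listing the systems. Each system is described by a rooted tree, and we show that very little information about this tree is needed: only the sizes of the branches at its root.

\subsection{History of the upper and lower bounds}

We use the notion of equilibrium from \citet{balancing}.

\begin{definition}\label{def:eq}
Let $P\subset\R^d$, $d\ge1$, be a $d$-dimensional convex polytope. Its \emph{$0$-skeleton} is obtained by placing a unit mass at each vertex. Take the center of mass as the origin, so that the vertices sum to zero. A boundary point $q$ is an \emph{equilibrium} if the hyperplane through $q$ orthogonal to $q$ supports $P$. It is \emph{nondegenerate} if it lies in the relative interior of the face cut out by this hyperplane, and \emph{unstable} if that face is $\{q\}$. The $0$-skeleton is \emph{mono-unstable} if it has exactly one unstable equilibrium.
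\end{definition}

The subject goes back to the question of \citet{Conway} about homogeneous polyhedra that rest on only one face. \citet{Dawson} found a simplex with this property in dimension $10$, and lower-dimensional simplices were studied further by \citet{DawsonII} and \citet{DawsonIII}. Their face vectors obey the same kind of conditions as the vertex vectors below.

Write $V$ and $F$ for the numbers of vertices and faces. For mono-unstable $0$-skeletons in $\R^3$, \citet{Bozoki} proved $V\ge8$ by a randomized search for certificates, and \citet{DK} constructed examples with $V=11$ and $F=8$. \citet{Papp} closed the gap by certifying the infeasibility of $9!$ systems, each by means of a positive definite $9\times9$ matrix. We know of no other proof of the sharp lower bound.

\subsection{The main result: a short proof of the sharp bound}

We give a self-contained proof of the following theorem.

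\begin{theorem}[\citealp{Papp}]\label{thm:main}
The minimum number of vertices of a mono-unstable $0$-skeleton in $\R^3$ is $11$.
\end{theorem}

The lower bound comes from a statement about vectors on a tree.

\begin{definition}\label{def:tree}
A \emph{shadow tree} is a finite rooted tree whose nodes are labeled by vectors of $\R^d$, not necessarily distinct, such that
\begin{equation}\label{eq:shadow}
|x|^2\le x\cdot r
\end{equation}
whenever a node labeled $x$ is a child of a node labeled $r$. Its \emph{sum} is the sum of the labels of all its nodes. It is a \emph{shadow path} if every node has at most one child.
\end{definition}

\begin{theorem}\label{thm:tree}
A shadow tree with at most $10$ nodes and a nonzero root label has a nonzero sum.
\end{theorem}

The two companion results of \citet{Papp} are obtained along the way.

\begin{corollary}\label{cor:more}
In every dimension, a mono-unstable $0$-skeleton has $V\ge11$. In $\R^3$, the minimum number of faces of a mono-unstable $0$-skeleton is $8$.
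\end{corollary}

Several ingredients are due to others. Inequality \eqref{eq:shadow} is the shadowing condition of \citet{Bozoki}, a counterpart of the tipping condition of \citet{Dawson}. The rooted trees appear in \citet[Section~3.2]{Papp} and in \citet{BozokiHom}. Projecting onto the longest vector, as we do in Case~1 below, goes back, to our knowledge, to Dawson's work on simplices. Our example is a variant, with convenient coordinates, of the perturbed double Conway spirals of \citet{Dawson} and \citet{DK}. The contribution of this paper is the proof of Theorem~\ref{thm:tree}, which encloses the sums of all shadow trees of a given size and root label in a ball.

\section{Proof of the main result}

We begin with the known passage from polytopes to trees.

\begin{lemma}\label{lem:geometry}
The vertices of a mono-unstable $0$-skeleton, each used once, are the labels of a shadow tree with sum zero and a nonzero root label.
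\end{lemma}

\begin{proof}
The vertices sum to zero, and they are nonzero because the origin is an interior point. A vertex $x$ is unstable exactly when $x\cdot r<|x|^2$ for all other vertices $r$. Hence for each vertex $x$ other than the unstable one we can choose a parent $r\ne x$ satisfying \eqref{eq:shadow}. Then $|r|^2-|x|^2\ge|r-x|^2>0$. Following parents thus increases the norm strictly, so it always leads to the unstable vertex, which we take as the root.
\end{proof}

\subsection{Enclosing the sum in a ball}

Let $\beta>0$ and $B\ge0$. We call the pair $(\beta,B)$ an \emph{$n$-bound} if
\begin{equation}\label{eq:bound}
|s-\beta r|\le\sqrt B\,|r|
\end{equation}
for every shadow tree with $n$ nodes, root label $r$ and sum $s$. Increasing $B$ preserves this property. Clearly $(1,0)$ is a $1$-bound. Since \eqref{eq:shadow} is equivalent to $|x-r/2|\le|r|/2$, the pair $(3/2,1/4)$ is a $2$-bound.

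The next lemma removes the dependence on the shape of the tree.

\begin{lemma}\label{lem:path}
If \eqref{eq:bound} holds for all shadow paths with $n$ nodes, then $(\beta,B)$ is an $n$-bound.
\end{lemma}

\begin{proof}
Take a shadow tree with $n$ nodes, root label $r$ and sum $s$, and put $u=s-\beta r$. Choose a node whose label $v$ maximizes $u\cdot v$. Keep the path from the root to this node, delete all other nodes, and extend the path back to $n$ nodes by appending copies of $v$. The result is a shadow path, since \eqref{eq:shadow} holds for equal labels. By the choice of $v$, its sum $s^*$ satisfies $u\cdot s\le u\cdot s^*$. Therefore
\[
|u|^2=u\cdot(s-\beta r)\le u\cdot(s^*-\beta r)\le|u|\sqrt B\,|r|. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
Let $(\beta,B)$ be an $n$-bound, let $a>\beta/2$, and put $D=\beta(2a-\beta)$. Then
\[
\bigl(a+1,\ a^2(1+B/D)\bigr)
\]
is an $(n+1)$-bound.
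\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, it suffices to consider a shadow path with $n+1$ nodes. Let $r$ and $x$ be the labels of the root and of its child, and let $s$ be the sum. Deleting the root leaves a path with $n$ nodes, root label $x$ and sum $s-r$. Hence
\[
|s-(a+1)r|\le|\beta x-ar|+|s-r-\beta x|\le|\beta x-ar|+\sqrt B\,|x|.
\]
By \eqref{eq:shadow},
\[
|\beta x-ar|^2+D|x|^2=a^2|r|^2-2a\beta\,(x\cdot r-|x|^2)\le a^2|r|^2.
\]
Since $D>0$, the Cauchy--Schwarz inequality now gives
\begin{align*}
|s-(a+1)r|^2&\le(1+B/D)\bigl(|\beta x-ar|^2+D|x|^2\bigr)\\
&\le a^2(1+B/D)\,|r|^2. \qedhere
\end{align*}
\end{proof}

Table~\ref{tab:bounds} lists all the bounds we need. They come from two runs of this recursion, both starting at the $2$-bound $(3/2,1/4)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
$n$ & $a$ & $a^2(1+B/D)$ & $n$-bound\\
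\hline
1 & & & $(1,\ 0)$\\
2 & & & $(1.5,\ 0.25)$\\
3 & $0.9$ & $0.81\,(1+0.25/0.45)=1.26$ & $(1.9,\ 1.26)$\\
4 & $1.3$ & $1.69\,(1+1.26/1.33)=3.291\ldots$ & $(2.3,\ 3.3)$\\
5 & $1.7$ & $2.89\,(1+3.3/2.53)=6.659\ldots$ & $(2.7,\ 6.66)$\\
6 & $2.2$ & $4.84\,(1+6.66/4.59)=11.862\ldots$ & $(3.2,\ 11.9)$\\
7 & $3$ & $9\,(1+11.9/8.96)=20.953\ldots$ & $(4,\ 21)$\\
8 & $5$ & $25\,(1+21/24)=46.875$ & $(6,\ 47)$\\
9 & $144$ & $144^2\,(1+47/1692)=21312$ & $(145,\ 21312)$\\
\hline
2 & & & $(3/2,\ 1/4)$\\
3 & $1$ & $1+(1/4)/(3/4)=4/3$ & $(2,\ 4/3)$\\
4 & $2$ & $4\,(1+(4/3)/4)=16/3$ & $(3,\ 16/3)$\\
\hline
\end{tabular}
\caption{Each row with $n\ge3$ applies Lemma~\ref{lem:step} to the pair $(\beta,B)$ in the row above it. All rounding in the last column is upward.}
\label{tab:bounds}
\end{table}

\subsection{Ten nodes are not enough}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Suppose that the root label is $r\ne0$ and the sum is zero. By attaching leaves labeled $0$, we may assume that there are exactly $10$ nodes. A \emph{branch} is the shadow tree formed by a child of the root and all its descendants. The branches have $9$ nodes in total.

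\medskip
\noindent\emph{Case 1: every branch has at most $5$ nodes.}
Consider a branch with $n$ nodes, root label $x$ and sum $s$. For any $n$-bound $(\beta,B)$, inequalities \eqref{eq:bound} and \eqref{eq:shadow} give
\[
r\cdot s\ \ge\ \beta\,r\cdot x-\sqrt B\,|x||r|\ \ge\ \beta|x|^2-\sqrt B\,|x||r|\ \ge\ -\frac{B}{4\beta}\,|r|^2 .
\]
In the upper part of Table~\ref{tab:bounds}, the values of $B/(4\beta)$ for $n=1,\dots,5$ are at most
\[
0,\quad 0.05,\quad 0.17,\quad 0.36,\quad 0.62 .
\]
These are at most $0.09\,n$, except for an excess of $0.17$ when $n=5$. At most one branch has $5$ nodes. Taking the inner product of $r$ with the sum of the whole tree, we obtain the contradiction
\[
0\ \ge\ (1-0.09\cdot9-0.17)\,|r|^2=0.02\,|r|^2 .
\]

\medskip
\noindent\emph{Case 2: some branch has $n\ge6$ nodes.}
Let $x$ be its root label and $s$ its sum. Removing this branch leaves a shadow tree with $10-n$ nodes, root label $r$ and sum $-s$. If $(\beta,B)$ is an $n$-bound and $(\gamma,C)$ is a $(10-n)$-bound, then
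\[
|\beta x+\gamma r|\le|\beta x-s|+|\gamma r+s|\le\sqrt B\,|x|+\sqrt C\,|r|.
\]
Put $M=\beta(\beta+2\gamma)|x|^2+\gamma^2|r|^2$, which is positive. By \eqref{eq:shadow} and the Cauchy--Schwarz inequality,
\[
M\le|\beta x+\gamma r|^2\le\bigl(\sqrt B\,|x|+\sqrt C\,|r|\bigr)^2
\le\left(\frac{B}{\beta(\beta+2\gamma)}+\frac{C}{\gamma^2}\right)M .
\]
So the factor in front of $M$ is at least $1$. For each possible $n$, however, Table~\ref{tab:bounds} supplies bounds that make it smaller than $1$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
n&(\beta,B)&(\gamma,C)&\text{factor}\\
\hline
6&(3.2,\ 11.9)&(3,\ 16/3)&11.9/29.44+16/27<0.405+0.593\\
7&(4,\ 21)&(2,\ 4/3)&21/32+1/3=95/96\\
8&(6,\ 47)&(3/2,\ 1/4)&47/54+1/9=53/54\\
9&(145,\ 21312)&(1,\ 0)&21312/21315
\end{array}
\]
This contradiction completes the proof.
\end{proof}

\subsection{Eleven vertices are enough}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:more}]
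Lemma~\ref{lem:geometry} and Theorem~\ref{thm:tree} give $V\ge11$ in every dimension. A polyhedron in $\R^3$ has at least $3V/2$ edges, so Euler's formula gives $F\ge V/2+2$, and hence $F\ge8$. It remains to exhibit an example with $V=11$ and $F=8$.

Define the points $p_i=(x_i,y_i)$ by the following table.
\[
\begin{array}{c|rrrrrr}
i&0&1&2&3&4&5\\
\hline
x_i&0&20&18&12&8&4\\
y_i&60&8&-3&-10&-12&-13\\
\hline
(p_{i-1}-p_i)\cdot p_i& &16&3&2&8&3
\end{array}
\]
The $y_i$ decrease, and the slopes $(x_i-x_{i-1})/(y_i-y_{i-1})$ form the strictly increasing sequence $-5/13,\ 2/11,\ 6/7,\ 2,\ 4$. So the $p_i$ are the vertices of a convex hexagon $H$. Consider the wedge
\[
W=\{(x,y,z):\ (z,y)\in H,\ |x|\le z\}.
\]
It has $8$ faces: one for each side of $H$, and two hexagons in the planes $x=\pm z$. It is the convex hull of these hexagons, which share only the vertex $(0,60,0)$. Its vertices are therefore the $11$ points $(\pm x_i,y_i,x_i)$.

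Let $c=124/11$, and let $P$ be the image of $W$ under the invertible affine map $(x,y,z)\mapsto(x,y,(z-c)/10)$. Its vertices are
\[
r_{\pm i}=\bigl(\pm x_i,\ y_i,\ (x_i-c)/10\bigr),\qquad i=0,\dots,5 .
\]
These $11$ vectors sum to zero, because $y_0+2(y_1+\dots+y_5)=0$ and $2(x_1+\dots+x_5)=11c$. For $1\le i\le5$ we have $|x_{i-1}-x_i|\le20$ and $|x_i-c|\le9$, so
\[
(r_{\pm(i-1)}-r_{\pm i})\cdot r_{\pm i}
=(p_{i-1}-p_i)\cdot p_i+\frac{(x_{i-1}-x_i)(x_i-c)}{100}\ge2-1.8>0 .
\]
Thus no vertex other than $r_0$ is an equilibrium. A vertex of maximal norm is always unstable, so $P$ is mono-unstable.
\end{proof}

\begin{remark}
The example also serves under the convention that all equilibria must be nondegenerate. The vertices have been dealt with, so a degenerate equilibrium would be the foot of the perpendicular from the origin to the plane of a face, lying on the boundary of that face. For the two hexagons the foot has $(|x|,y)=(c/101,0)\notin H$, so it is outside $P$. For the face corresponding to a side $p_ip_j$ of $H$ the foot has $x=0$. It can then lie on the boundary only if, possibly after swapping $i$ and $j$,
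\[
y_i(y_i-y_j)+(x_i-c)(x_i-x_j)/100=0 .
\]
This is impossible: in absolute value, the first term is at least $3$ and the second is less than $3$.
\end{remark}

\section{Discussion}

\subsection{What the proof says about the mechanics}

The mass at the unstable vertex has to be counterbalanced by the branches that start there. Case~1 measures how much a branch can contribute: at most $36\%$ of what is required if it has four vertices, and at most $62\%$ if it has five. A branch of four and a branch of five therefore fall just short, and Case~2 shows that a more uneven split does not help. With eleven vertices there is room for two branches of five. The example has exactly this structure, and each of its branches supplies one half.

\subsection{The choice of constants}

The only freedom in Table~\ref{tab:bounds}, apart from rounding, is the value of $a$ at each step. Taking $a=n/2$ in the step from $n$ to $n+1$, for all $n\ge2$, gives the $n$-bounds
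\[
\left(\frac{n+1}{2},\ \frac{(n+1)(n-1)^2}{12}\right),
\qquad\text{for which}\qquad
\frac{B}{4\beta}=\frac{(n-1)^2}{24}.
\]
For branches of sizes $4$ and $5$ these values add up to $25/24$, slightly too much for Case~1. This is why the first run begins with somewhat smaller values of $a$. In its last step, any sufficiently large $a$ would do, and $a=144$ merely makes the result an integer.

\end{document}
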